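# Optimal two-sample tests for multivariate extremes: the price of unknown margins

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tests for equality of extremal dependence are common in environmental and climate sciences, but little is known about the smallest difference that they can detect. We determine, up to constants, the smallest detectable Kullback–Leibler divergence between two angular densities on a compact set of directions. The result covers every dimension $d$, every smoothness $s$ and every second-order rate. With $k$ exceedances and known margins, the answer is $k^{-4s/(4s+d-1)}$. This rate survives unknown margins if and only if $4s+d\ge5$. Otherwise the optimal rate is $k^{-s}$, and it improves to $k^{-6s/(4s+d+1)}$ if the dependence is smooth under the null hypothesis. We also find the detection boundary for a prescribed partition. Finally, we construct a rank-based randomization test whose level holds in finite samples whenever the two copulas agree. It adapts to the smoothness at the cost of an iterated logarithm.

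*Keywords:* two-sample test; multivariate regular variation; angular density; minimax separation rate; ranks

## 1 Introduction

Does a climate model reproduce the observed dependence between wind and rainfall extremes? Does the dependence between short and long bursts of rain change with the season? Such questions compare the joint tails of two samples whose marginal distributions are unknown and different. Since extremes are scarce, a test will often fail to reject. To interpret that outcome, one needs to know which differences could have been detected.

Engelke, Naveau and Zhou (2026) split an exceedance region into $K$ sets and compare the two vectors of probabilities through a symmetrized Kullback–Leibler (KL) divergence $D_K$. For fixed $K$ and known margins they obtain a chi-squared limit. For unknown margins, their general theorem assumes asymptotic normality of the empirical probabilities. Their simulations show that the power depends strongly on $K$. This leaves three questions. What is the best power that any test can have? Which $K$ attains it? How much is lost by not knowing the margins?

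We answer them in the minimax sense. Suppose that the angular densities have Hölder smoothness $s$ and that $k$ observations lie in the region where the limit model holds. The smallest detectable KL divergence then has the following order.

| | $4s+d\ge5$ | $4s+d<5$ |
|---|---|---|
| Known margins | $k^{-4s/(4s+d-1)}$ | $k^{-4s/(4s+d-1)}$ |
| Unknown margins, smooth null | $k^{-4s/(4s+d-1)}$ | $k^{-6s/(4s+d+1)}$ |
| Unknown margins | $k^{-4s/(4s+d-1)}$ | $k^{-s}$ |

The critical smoothness is $3/4$, $1/2$ and $1/4$ in dimensions two, three and four. From dimension five on, unknown margins never affect the rate. For the hypothesis $D_K=0$ of Engelke et al., with a regular partition and no smoothness, the boundary is $(K^{1/2}+K^{2/(d-1)})/k$. Its second term is due to the margins.

Intuitively, ranks locate an angle only up to $k^{-1/2}$, so a finer pattern cannot be told from a shifted copy of itself. This gives the last row. However, observations of similar magnitude are displaced by almost the same amount, so the presence of a fine pattern remains visible. This gives the middle row.

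Two-sample tests for tail copulas were developed by Bücher and Dette (2013) and Can et al. (2024). Clémençon et al. (2023) give concentration bounds for the rank-based angular measure. These works do not give optimal separation rates. The first row of the table is the classical rate of Ingster (1987), extended to two samples by Arias-Castro et al. (2018). We use their binning and random-sign arguments, and cut off perturbations in the tail as in Hall and Welsh (1984).

The closest result for ranks is due to Gayraud and Tribouley (2011). They attain the known-margin rate in goodness-of-fit testing of bivariate copula densities, under the restriction $s\ge1/2$ that their treatment of pseudo-observations requires. We are not aware of earlier work showing that such a restriction is necessary, or finding the rates without it. Our calibration uses sign changes across blocks, as in Canay et al. (2017), and combines partitions, as in Ingster (2000). Seo (2018) gives an asymptotically valid randomization test for equality of copulas.

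Section 2 introduces the statistic and states the detection boundaries. Section 3 studies the randomization test. The proofs are in the Appendix.

## 2 Two-sample tests for extremal dependence

### 2.1 Background and multivariate regular variation

Let $\tilde X$ be a random vector in dimension $d\ge2$ with continuous margins $F_1,\dots,F_d$. Put $U_l=1-F_l(\tilde X_l)$, so that $X_l=1/U_l$ is standard Pareto. We call the law of $U$ the copula. With $m=d-1$, we use the risk functional $r(x)=x_d$ and the angle
$$\Theta=(U_1,\dots,U_m)/U_d .$$

Fix $M>1$ and put $W_\lambda=(1/(\lambda M),\lambda M]^m$. The directions of interest form the window $W=W_1$. Let $u_0=1/(64dM)$. A *second-order function* is a nondecreasing $a:(0,\infty)\to[0,\infty]$ with $a(0+)=0$ and $a(u)=\infty$ for $u>u_0$.

**Assumption 1.** The vector $X$ is multivariate regularly varying. Whenever $a(u)<\infty$, the conditional law of $\Theta$ given $U_d=u$ has a density $h_u$ on $W_4$, and
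$$\sup_{W_4}|h_u-h|\le a(u).$$
The angular density $h$ satisfies $1/L\le h\le L$ and $\|h\|_{C^s(W_4)}\le L$.

Here $s\ge0$. The $C^s$ norm controls the derivatives up to order $\lceil s\rceil-1$ and the Hölder constants, of exponent $s-\lceil s\rceil+1$, of the highest ones. For $s=0$ it is the supremum norm.

**Example 1.** In the *threshold model*, $a=0$ on $(0,t]$ and $a=\infty$ afterwards. The limit model is then exact for about $k=nt$ of $n$ observations. Another standard choice is $a(u)=Au^\rho$ on $(0,u_0]$. Logistic and Hüsler–Reiss distributions satisfy it with $\rho=1$, for every $s$ and $M$ and suitable $A$ and $L$.

We observe two independent i.i.d. samples of size $n$ from $\tilde X$ and $\tilde Y$. Their copulas $P_X,P_Y$ satisfy Assumption 1 with densities $h_X,h_Y$. Divide $W$ into $K=J^m$ congruent cubes $Q_j$ of side $\delta=(M-1/M)/J$. Put $p_j=\int_{Q_j}h_X$ and $q_j=\int_{Q_j}h_Y$, which are the limiting probabilities that an exceedance has its angle in $Q_j$. The divergences are
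$$D_K=\sum_{j=1}^K(p_j-q_j)\log\frac{p_j}{q_j},\qquad D_\infty=\int_W(h_X-h_Y)\log\frac{h_X}{h_Y}\ \ge\ D_K .$$

**Remark 1.** Another homogeneous risk functional $r$ inserts the weight $r(1/\theta_1,\dots,1/\theta_m,1)$ into $D_\infty$. If $r$ is positive and continuous on $(0,\infty)^d$, this changes only constants.

Fix $\alpha,\beta>0$ with $\alpha+\beta<1$. For $K\le\infty$ we test
$$H_0:D_K=0\qquad\text{against}\qquad H_1:D_K\ge\Delta. \tag{1}$$
The *detection boundary* $\Delta_n(K)$ is the infimum of those $\Delta$ for which some test has level $\alpha$ and power at least $1-\beta$. Both requirements are uniform over Assumption 1 and over all continuous margins. We write $\Delta_n^0(K)$ when the margins are known.

Throughout, $L$ exceeds a constant $L_0(d,s,M)$. The constants $c,C$ and those implicit in $\lesssim$ and $\asymp$ depend only on $d,s,M,L,\alpha,\beta$. In particular, they do not depend on $a$, $n$ or $K$. For $x,y\in\mathbb R^K$ put $\langle x,y\rangle=K\sum_jx_jy_j$, with norm $\|\cdot\|$. The bounds on $h$ give
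$$D_K\asymp\|p-q\|^2,\qquad D_\infty\asymp\int_W(h_X-h_Y)^2. \tag{2}$$

### 2.2 The test statistic

Optimal partitions can have empty cells, so we estimate the quadratic form in (2). Split each sample into $B\ge2$ blocks of size $N=\lfloor n/B\rfloor$. Within a block, let $R_{il}$ be the rank of observation $i$ in coordinate $l$, with rank one for the largest value. Label the observations so that $R_{id}=i$. With $i_0=J+\lceil k^{1/5}\rceil$, put
$$\hat p_j=\frac1{k-i_0}\sum_{i=i_0+1}^k\mathbf 1\{(R_{i1},\dots,R_{im})/i\in Q_j\}. \tag{3}$$
The first $i_0$ angles are omitted because their ranks are too coarse. We call $(k,J)$ *admissible* if $J^2\le10k$, $i_0\le k/2$ and $2k/N\le u_0$, and we write $a_k=a(2k/N)$.

Let $\hat p^{(b)}$ and $\hat q^{(b)}$ be the vectors (3) for block $b$ of the two samples. For $\sigma\in\{-1,1\}^B$, define
$$G_{bb'}=\langle\hat p^{(b)}-\hat q^{(b)},\,\hat p^{(b')}-\hat q^{(b')}\rangle,\qquad T(\sigma)=\sum_{b<b'}\sigma_b\sigma_{b'}G_{bb'}.$$

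**Algorithm 1 (block randomization test).** The input is a finite set $\mathcal J$ of admissible pairs.

1. For each $(k,J)\in\mathcal J$, compute the $G_{bb'}$.
2. For each pair, compute the p-value $2^{-B}\#\{\sigma:T(\sigma)\ge T(1,\dots,1)\}$.
3. Reject if some p-value is at most $\alpha/|\mathcal J|$.

### 2.3 Detection boundaries with known marginal distributions

The choice of threshold enters through
$$\Phi_n(v)=\inf_{t>0}\Big\{a(t)^2+\frac v{nt}\Big\},\qquad \Psi_n(\kappa)=\inf_{t>0}\big\{a(t)^2+(nt)^{-\kappa}\big\}.$$
In the threshold model these equal $v/k$ and $k^{-\kappa}$. The first theorem is our benchmark.

**Theorem 1.** (a) If $\Phi_n(K^{1/2})\le K^{-2s/m}$, then $\Delta^0_n(K)\asymp\Phi_n(K^{1/2})$.

(b) Let $s>0$ and $\kappa_0=4s/(4s+d-1)$. If $\Psi_n(\kappa_0)\le c$, then $\Delta^0_n(\infty)\asymp\Psi_n(\kappa_0)$.

The condition in (a) allows all partitions up to the one that is optimal in (b). For fixed $a$, the condition in (b) holds for all large $n$.

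### 2.4 Detection boundaries with unknown marginal distributions

The next two theorems are our main results. Their lower bounds apply to all tests, whether or not they use ranks or partitions.

**Theorem 2.** (a) Let
$$v_K=K^{1/2}+K^{2(1-s)/(d-1)}.$$
If $\Phi_n(v_K)\le K^{-2s/m}$, then $\Delta_n(K)\asymp\Phi_n(v_K)$.

(b) Let $s>0$ and
$$\kappa_1=\min\Big\{\frac{4s}{4s+d-1},\ s\Big\}.$$
If $\Psi_n(\kappa_1)\le c$, then $\Delta_n(\infty)\asymp\Psi_n(\kappa_1)$.

Both rates are attained with $B=2$ by rejecting for large values of $G_{12}$.

When $4s+d<5$, the lower bound uses a rough common density. One may hope that the loss disappears if the null density is smooth, as it is in parametric models. It disappears only in part. Let $\Delta_n^{\rm sm}$ be defined like $\Delta_n(\infty)$, with the null hypothesis restricted to copulas that also satisfy Assumption 1 with $s=1$.

**Theorem 3.** Let $s>0$ and
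$$\kappa_2=\min\Big\{\frac{4s}{4s+d-1},\ \frac{6s}{4s+d+1}\Big\}.$$
If $\Psi_n(\kappa_2)\le c$, then $\Delta_n^{\rm sm}\asymp\Psi_n(\kappa_2)$. The lower bound holds even if the law of $\tilde Y$ and all but one margin of $\tilde X$ are known.

The three exponents coincide if $4s+d\ge5$. Otherwise $\kappa_1<\kappa_2<\kappa_0$. For $d=2$ and $s=1/2$ they are $1/2$, $3/5$ and $2/3$.

## 3 The randomization test

The critical values behind Theorems 1–3 depend on the class. Those of Algorithm 1 do not.

### 3.1 Null distribution

**Theorem 4.** (a) If $P_X=P_Y$, Algorithm 1 rejects with probability at most $\alpha$.

(b) Let $\bar k$ be the largest $k$ in $\mathcal J$ and put $t=2M\bar k/N$. Let $d_H$ be the Hellinger distance between the laws of $(U_l\wedge t)_{l\le d}$ under $P_X$ and $P_Y$, that is, the $L^2$ distance between the square roots of their densities. The rejection probability is at most
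$$\alpha+\sqrt n\,d_H+Bd\,e^{-\bar k/4}.$$

(c) Let $4s+d>5$, let $B$ be fixed and let $\mathcal J=\{(k,J)\}$. Suppose that $K\to\infty$, $J^2/k\to0$, $K/k^2\to0$ and $ka_k^2/\sqrt K\to0$. Then the rejection probability is at most $\alpha+o(1)$, uniformly over the null hypothesis $D_K=0$.

Parts (a) and (b) need only continuous margins, and not Assumption 1.

### 3.2 Power of the test

**Theorem 5.** Let $B\ge8\log(2|\mathcal J|/\alpha)$. Algorithm 1 has power at least $1-\beta$ if $D_K\ge C(a_k^2+v_K/k)$ for some $(k,J)\in\mathcal J$. If $\mathcal J$ consists of all admissible pairs of powers of two with $k\le\bar k$, then for every $s>0$ it has this power whenever
$$D_\infty\ge C\min_{k\le\bar k}\,(a_k^2+k^{-\kappa_1}).$$

For this grid, $B\asymp\log\log n$ suffices. If $\bar k$ is at least the optimal number of exceedances per block, the test therefore attains the boundary of Theorem 2(b) up to a factor $(\log\log n)^{\kappa_1}$, without using $s$ or $L$.

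### 3.3 The role of $K$

The optimal partition has $K\asymp k^{(d-1)\min\{2/(4s+d-1),\,1/2\}}$ cells. For $a(u)=Au^\rho$, an exponent $\kappa$ gives the boundary $n^{-2\rho\kappa/(2\rho+\kappa)}$, attained at $k\asymp n^{2\rho/(2\rho+\kappa)}$. As $\kappa<1$, this is more exceedances than the usual condition $\sqrt k\,a(k/n)\to0$ permits.

Our results concern rates on a fixed window where the densities are positive. We do not obtain sharp constants, and we do not claim that the iterated logarithm is optimal.

## Appendix A. Proofs

### A.1 The effect of ranks

In this subsection $k$ exceeds a large constant and $a_k\le1$. Let $V_l(r)$ be $N$ times the $r$th smallest value of $U_l$ in a block, with $V_l(0)=0$. For fixed $q\ge2$ and real weights $c_r$,
$$\Big\|\sum_{r\le N}c_r\{V_l(r)-V_l(r-1)-1\}\Big\|_{L^q}\le C_q\Big(\sum_rc_r^2\Big)^{1/2}. \tag{4}$$
Indeed, the spacings are distributed as $NE_r/S$, where $S$ is the sum of independent standard exponentials $E_1,\dots,E_{N+1}$. The sum in (4) becomes $(N/S)\sum c_r(E_r-1)+(N/S-1)\sum c_r$. Now use Rosenthal's inequality and $\|N/S-1\|_{L^{2q}}\lesssim N^{-1/2}$.

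Let $\mathcal E$ be the event that $|V_l(r)/r-1|\le1/10$ for all $l$ and all $k^{1/6}\le r\le3Mk$. By Chernoff's bound, $P(\mathcal E^c)$ decays faster than any power of $k$. From now on, $L^q$ norms are taken on $\mathcal E$.

For a cube $Q=\prod_l(\theta_l,\theta_l+\delta]\subset W_2$, put $r_{il}=\lfloor i\theta_l\rfloor$ and $r'_{il}=\lfloor i(\theta_l+\delta)\rfloor$. Consider boxes
$$B_i=\prod_{l\le m}\Big(\frac{\tilde V_l(r_{il})}{V_d(i)},\frac{\tilde V_l(r'_{il})}{V_d(i)}\Big],\qquad V_l(r)\le\tilde V_l(r)\le V_l(r+1), \tag{5}$$
where $\tilde V_l$ may depend on $i$. For $k^{1/5}<i\le k$, the event $\mathcal E$ implies $B_i\subset W_4$ and $U_{id}\le2k/N$. Let $\zeta_i$ be the largest distance between corresponding endpoints of the sides of $B_i$ and $Q$.

**Lemma 6.** Let $\mathcal I$ be an interval of integers in $(k^{1/5},k]$ on which $i\delta\gtrsim1$. For $i\in\mathcal I$ we have $\|\zeta_i\|_{L^q}\lesssim i^{-1/2}$ and $\||B_i|\|_{L^q}\lesssim\delta^m$. Moreover,
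$$\Big\|\sum_{i\in\mathcal I}\Big(\frac{|B_i|}{\delta^m}-1\Big)\Big\|_{L^q}\lesssim(|\mathcal I|+k\delta)^{1/2}+\sum_{i\in\mathcal I}\Big(\frac1{\sqrt i}+\frac1{i\delta}\Big).$$
The dependence between $V_1,\dots,V_d$ is arbitrary.

*Proof.* The bound on $\zeta_i$ follows from (4). Side $l$ of $B_i$ has length $\delta\{i/V_d(i)\}(1+\xi_{il}+e_{il})$, where
$$\xi_{il}=\frac{V_l(r'_{il})-V_l(r_{il})-(r'_{il}-r_{il})}{i\delta}.$$
The term $e_{il}$ collects the rounding error and at most two spacings. By (4), $\|\xi_{il}\|_{L^q}\lesssim(i\delta)^{-1/2}$ and $\|e_{il}\|_{L^q}\lesssim(i\delta)^{-1}$. Multiplying out and using Hölder's inequality gives the bound on $|B_i|$ and
$$\Big\||B_i|/\delta^m-1-\sum_l\xi_{il}\Big\|_{L^q}\lesssim i^{-1/2}+(i\delta)^{-1}.$$

The sum $\sum_i\xi_{il}$ has the form (4), where $c_r$ is the sum of $1/(i\delta)$ over those $i\in\mathcal I$ with $i\theta_l<r\le i(\theta_l+\delta)$. There are $O(1+r\delta)$ such $i$, all of order $r$. Hence $c_r\lesssim1$. Only $O(|\mathcal I|+k\delta)$ of the $c_r$ are nonzero, and (4) completes the proof. ∎

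For a random vector $Z\in\mathbb R^K$ with independent copy $Z'$, put
$$\tau(Z)=(E\langle Z,Z'\rangle^2)^{1/2}=K\Big\{\sum_{j,j'}(EZ_jZ_{j'})^2\Big\}^{1/2}.$$
This is the Hilbert–Schmidt norm of the second-moment operator. Consequently,
$$\tau(Z)\le E\|Z\|^2,\qquad\tau(Z+Y)\le2\tau(Z)+2\tau(Y),\qquad E\langle Z,f\rangle^2\le\tau(Z)\|f\|^2.$$
For independent $Z$ and $Y$, also $E\langle Z,Y\rangle^2\le\tau(Z)\tau(Y)$.

Condition on all the $U_{id}$. The vectors $U_i'=(U_{i1},\dots,U_{im})$ are then independent. Let $E_i$ integrate out $U_i'$, and put $\mathcal C_i=1-E_i$. Let $I_i\in\{0,1\}^K$ collect the indicators in (3), and put $I^0_{ij}=\mathbf 1\{\Theta_i\in Q_j\}$. With $k'=k-i_0$ and sums over $i_0<i\le k$, we have $\hat p-p=Z+\omega+\psi$, where
$$Z=\frac1{k'}\sum_i\mathcal C_iI_i^0,\qquad\omega=\frac1{k'}\sum_i(E_iI_i-p),\qquad\psi=\frac1{k'}\sum_i\mathcal C_i(I_i-I_i^0).$$

**Proposition 7.** For admissible $(k,J)$,
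$$\tau(Z)\lesssim\frac{\sqrt K}k,\qquad\tau(\omega)\lesssim a_k^2+\frac{J^{2-2s}+J^{1/4}}k,\qquad\tau(\psi)\lesssim\frac J{\sqrt k}\,\frac{\sqrt K}k.$$
In particular, $\tau(\hat p-p)\lesssim a_k^2+v_K/k$.

*Proof.* The three vectors have bounded entries and $K$ is at most a power of $k$. Contributions from $\mathcal E^c$ are therefore negligible.

*The term $Z$.* On $\mathcal E$ we have $E_iI^0_{ij}\lesssim1/K$. Thus $E\langle Z,f\rangle^2\lesssim\|f\|^2/k$. The Hilbert–Schmidt norm is at most $\sqrt K$ times the operator norm, which gives the first bound.

*The term $\omega$.* Fix $Q=Q_j$ with lower corner $\theta$. Almost surely $I_{ij}=\mathbf 1\{\Theta_i\in B_i\}$, where $\tilde V_l$ in (5) denotes the scaled order statistics without observation $i$. On $\mathcal E$,
$$E_iI_{ij}-p_j=\int_{B_i}(h_{U_{id}}-h)+h(\theta)(|B_i|-\delta^m)+\int(\mathbf 1_{B_i}-\mathbf 1_Q)\{h-h(\theta)\}.$$
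The first term is at most $a_k|B_i|$ in absolute value. By Lemma 6, the average of the second has $L^2$ norm
$$\lesssim\delta^m(k^{-1/2}+Jk^{-1}\log k)\lesssim\delta^mJ^{1/8}k^{-1/2}.$$

For the third term put $s'=s\wedge1$. On $B_i\cup Q$ we have $|h-h(\theta)|\lesssim(\delta+\zeta_i)^{s'}$. If $\zeta_i\le\delta$, then $|B_i\triangle Q|\lesssim\delta^{m-1}\zeta_i$. If $\zeta_i>\delta$, then $\zeta_i^{s'}\le\delta^{s'-1}\zeta_i$. In both cases
$$(\delta+\zeta_i)^{s'}|B_i\triangle Q|\lesssim\delta^{s'-1}\zeta_i(|B_i|+\delta^m). \tag{6}$$
The right side has $L^2$ norm $\lesssim\delta^mJ^{1-s'}i^{-1/2}$. Averaging over $i$ and using $\tau(\omega)\le K\sum_jE\omega_j^2$ proves the second bound.

*The term $\psi$.* Put $F_i=I_i-I_i^0$. We split the second-moment matrix into the terms with $i=i'$ and those with $i\ne i'$. By (6) with $s'=0$, we have $E|F_{ij}|\lesssim\delta^mJi^{-1/2}$. Since $F_i$ has at most two nonzero entries,
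$$E\langle\mathcal C_iF_i,f\rangle^2\le2K^2\sum_jf_j^2E|F_{ij}|\lesssim Ji^{-1/2}\|f\|^2.$$
The terms with $i=i'$ thus contribute $O(\sqrt KJk^{-3/2})$ to $\tau(\psi)$.

For $i\ne i'$, let $R_i^-$ consist of the first $m$ ranks of observation $i$ after deleting observation $i'$. Define $F_i^-$ from these ranks, keeping the divisor $i$. Define $R_{i'}^-$ and $F_{i'}^-$ symmetrically. A variable that does not depend on $U'_{i'}$ is orthogonal to the range of $\mathcal C_{i'}$. Using this for both indices gives
$$E[\mathcal C_iF_{ij}\cdot\mathcal C_{i'}F_{i'j'}]=E[\mathcal C_i(F_{ij}-F^-_{ij})\cdot\mathcal C_{i'}(F_{i'j'}-F^-_{i'j'})]. \tag{7}$$

Deletion lowers each rank by zero or one. Hence $|F_{ij}-F_{ij}^-|\le\Gamma_{ij}$, the indicator that $R_i^-$ lies on the boundary of the box $\prod_l[r_{il},r'_{il}]$ belonging to $Q_j$. Given everything except $U_i'$ and $U_{i'}'$, the variables $\Gamma_{ij}$ and $\Gamma_{i'j'}$ are independent. So (7) is at most $4E[E_i\Gamma_{ij}\,E_{i'}\Gamma_{i'j'}]$ in absolute value.

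The event $\Gamma_{ij}=1$ puts $\Theta_i$ into one of $2m$ boxes. After multiplication by $V_d(i)$, one side of each box spans at most three spacings, and the other sides span $O(i\delta)$ spacings. By (4), $\|E_i\Gamma_{ij}\|_{L^2}\lesssim\delta^{m-1}/i$.

The terms with $i\ne i'$ therefore contribute $O(\delta^{2m-2}k^{-2}\log^2k)$ to each entry, and $O(J^2k^{-2}\log^2k)$ to $\tau(\psi)$. This is $O(\sqrt KJk^{-3/2})$ because $J/\sqrt K\le J^{1/2}\lesssim k^{1/4}$. ∎

Different blocks are independent. Writing $\epsilon=a_k^2+v_K/k$ and expanding $G_{bb'}$ around $p-q$, we obtain
$$E(G_{bb'}-\|p-q\|^2)^2\lesssim\epsilon\|p-q\|^2+\epsilon^2. \tag{8}$$

### A.2 Upper bounds in Theorems 1(a) and 2(a)

Write $\Phi=\Phi_n(v_K)$. Since $D_K$ is bounded, we may assume that $\Phi$ is small. Choose $t$ with $a(t)^2+v_K/(nt)\le2\Phi$. Then $nt$ is large, and $nt\ge J^2/2$ because $\Phi\le J^{-2s}$.

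With $B=2$ and $k=\lfloor Nt/2\rfloor\ge nt/5$, the pair $(k,J)$ is admissible and $\epsilon\lesssim\Phi$. By (2), (8) and Chebyshev's inequality, rejecting when $G_{12}>C\Phi$ has level $\alpha$ and power $1-\beta$ against $D_K\ge C'\Phi$.

For known margins, replace $v_K$ by $\sqrt K$, use $I_i^0$ in (3) and take $i_0=0$. Then $K\lesssim k^2$, $\psi=0$, and $|\omega_j|\le a_k\delta^m$ on $\mathcal E$. The same argument applies. ∎

### A.3 Lower bounds in Theorems 1(a) and 2(a)

It suffices to find mixtures of null and of alternative distributions at total variation distance less than $1-\alpha-\beta$. The second sample will have the same law under both hypotheses, and the two copulas will be equal under the null.

*Completion to a copula.* Put $x_0=32Mu_0=1/(2d)$. Let $\mu$ be a measure on $(0,x_0]^d$ with total mass $|\mu|$ and marginal densities $\mu_l\le3/4$. Define $P[\mu]$ as the sum of $\mu$ and the following measures:

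- For each $l$, an *arm*, on which $U_l$ has density $1-\mu_l$ on $(0,x_0]$ and the other coordinates are independent and uniform on $(x_0,1]$.
- The mass $1/2+m|\mu|$, spread uniformly over $(x_0,1]^d$.

This is a probability measure with uniform margins.

We specify $\mu$ by its *cone density* $h_u(\theta)$ in the coordinates $(U_d,\Theta)\in(0,4u_0]\times W_8$. With $c_0=(8M)^{-d}/4$, the bound $h_u\le2c_0$ ensures $\mu_l\le1/2$. The added measures avoid $\{U_d\le u_0,\Theta\in W_4\}$, so $h_u$ is the conditional density in Assumption 1. If $h_u$ does not depend on $u$ near zero, then the $\mu_l$ are constant near zero and $P[\mu]$ is regularly varying.

For $v>0$, write $\Phi=\Phi_n(v)$ and $t=2v/(n\Phi)$. The definition of $\Phi_n$ gives
$$a(t)^2\ge\Phi/2,\qquad t\le2u_0. \tag{9}$$
Since $\Phi_n(v+v')\le2\max\{\Phi_n(v),\Phi_n(v')\}$, we may treat the two terms of $v_K$ separately. The second matters only if $s<1$. In each case $\Phi\le J^{-2s}$.

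*The term $v=\sqrt K$.* Let $\varphi_j$ be a fixed smooth bump with values in $[0,1]$, rescaled to have support in $Q_j$. Put $\varepsilon=c\sqrt\Phi$. Let $P_0$ have cone density $c_0$. For independent uniform signs $\sigma_j$, let $P_\sigma$ have cone density
$$c_0\Big\{1+\varepsilon\mathbf 1(u\le t)\sum_j\sigma_j\varphi_j(\theta)\Big\}.$$
By (9) and $\varepsilon\le cJ^{-s}$, these copulas satisfy Assumption 1. Their divergence from $P_0$ is $D_K\gtrsim\varepsilon^2$.

The completion is affine, so $dP_\sigma/dP_0=1+\sum_j\sigma_j\ell_j$ for centered functions $\ell_j$. For $z\in\mathbb R^K$ with Euclidean norm $|z|$,
$$\int\Big(\sum_jz_j\ell_j\Big)^2dP_0\lesssim t\varepsilon^2|z|^2/K.$$
On the cone this follows from the disjoint supports. Each arm density changes by $O(\varepsilon|z|/\sqrt K)$ on an interval of length $O(t)$, and the remaining mass changes by $O(t\varepsilon|z|/\sqrt K)$.

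The Gram matrix $\Sigma$ of the $\ell_j$ therefore satisfies $n\|\Sigma\|_{\rm op}\lesssim c^2/\sqrt K$. With $\sigma'$ an independent copy of $\sigma$, the second moment of the mixture likelihood ratio is
$$E(1+\sigma^\top\Sigma\sigma')^n\le E\exp(n^2|\Sigma\sigma'|^2/2)\le e^{Cc^4}.$$
For small $c$ this proves the lower bound, even with known margins.

*The term $v=J^{2-2s}$, for $s<1$.* Let $\mu$ have, for all $u$, the cone density
$$h(\theta)=c_0\big[1-\tfrac12J^{-s}\cos\{\pi(\theta_1-1/M)/\delta\}\big].$$
Every cell has probability $c_0\delta^m$. Put $\eta=c(nt)^{-1/2}\le c/J$. Let $\chi$ be continuous with $\chi(0)=0$, with slope $1+\eta$ on $[0,8Mt]$, slope $1-\eta$ on $[8Mt,16Mt]$, and slope one afterwards.

Let $\mu'$ be the image of $\mu$ when $U_1$ is replaced by $\chi^{-1}(U_1)$. On $W_4$ its cone density is
$$h\big(\chi(u\theta_1)/u,\theta_2,\dots,\theta_m\big)\,\chi'(u\theta_1).$$
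For $u\le t$ this equals $\tilde h(\theta)=(1+\eta)h((1+\eta)\theta_1,\theta_2,\dots,\theta_m)$. For $u>t$ it differs from $\tilde h$ by $O(\eta J^{1-s})=O(c\sqrt\Phi)$. By (9), $P[\mu']$ satisfies Assumption 1.

Put $y_r=1/M+r\delta$. On a cell with $\theta_1\in(y_r,y_{r+1}]$, the integral of $\tilde h-h$ is
$$c_0\delta^m\Big[\eta+\frac{(-1)^rJ^{-s}}{2\pi}\Big\{\sin\frac{\pi\eta y_r}\delta+\sin\frac{\pi\eta y_{r+1}}\delta\Big\}\Big].$$
The cells with even $r$ give $D_K\gtrsim\eta^2J^{2-2s}\asymp c^2\Phi$.

Let $P'$ be the image of all of $P[\mu]$ under the same map. It has copula $P[\mu]$ and a different first margin. It agrees with $P[\mu']$ except on the first arm, where the two densities are $(1-\mu_1\circ\chi)\chi'$ and $1-(\mu_1\circ\chi)\chi'$. Their difference is $\chi'-1$. The chi-squared divergence between $P'$ and $P[\mu']$ is thus $O(t\eta^2)=O(c^2/n)$.

Draw $1/\tilde Y$ from $P[\mu]$. Draw $1/\tilde X$ from $P'$ under the null and from $P[\mu']$ under the alternative. The total variation distance between the samples is $O(c)$. ∎

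### A.4 Proofs of Theorems 1(b) and 2(b)

For $s>0$ and $J\ge r:=\lceil s\rceil$, we claim that
$$D_\infty\lesssim D_K+J^{-2s}. \tag{10}$$
Cover $W$ by cubes made of $r^m$ cells, using each cell at most $2^m$ times. On each cube, $h_X-h_Y$ is within $O(\delta^s)$ of a polynomial of degree less than $r$.

Such a polynomial vanishes if all its cell integrals vanish: in one variable it would have $r$ roots, and the general case follows coordinatewise. By equivalence of norms and scaling, its squared $L^2$ norm on the cube is at most $C\delta^{-m}$ times the sum of its squared cell integrals. Summing over the cubes and using (2) proves (10).

Let $v(J)\asymp J^g$ denote $\sqrt K$ or $v_K$, so that $g=m/2$ or $g=\max(m/2,2-2s)$. The corresponding exponent is $\kappa=2s/(2s+g)$. Take the largest $J$ with $\Phi_n(v(J))\le J^{-2s}$. If $\Psi_n(\kappa)$ is small, this $J$ exists and is at least $r$.

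By maximality, $\Phi_n(v(J))\asymp J^{-2s}$. Some $t$ thus has both $a(t)^2\lesssim J^{-2s}$ and $nt\gtrsim J^{2s+g}$. Conversely, every $t$ has $a(t)^2\gtrsim J^{-2s}$ or $nt\lesssim J^{2s+g}$. Hence $\Psi_n(\kappa)\asymp J^{-2s}$.

The upper bound follows from A.2 and (10). The lower bound follows from A.3, because $D_\infty\ge D_K$ and the null copulas there are equal. ∎

### A.5 Proofs of Theorems 4 and 5

*Proof of Theorem 4.* (a) The law of the ranks depends only on the copula. The differences $\hat p^{(b)}-\hat q^{(b)}$ are therefore independent and symmetric. Each p-value is valid by invariance under sign changes, and a union bound applies.

(b) The laws of $n$ censored observations are within $\sqrt n\,d_H$ in total variation. Couple the second sample with one from $P_X$, so that the censored values agree outside an event of at most this probability. Except with probability $Bde^{-\bar k/4}$, each coordinate in each block has at least $M\bar k$ values below $t$. The censored values then determine (3), and (a) gives the claim.

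(c) Take any sequence of null pairs. By Proposition 7, $\tau(\omega+\psi)=o(\sqrt K/k)$. Thus $G_{bb'}=G^0_{bb'}+o_P(\sqrt K/k)$, where $G^0_{bb'}$ is formed from the vectors $Z$.

Condition on all last coordinates, and index the summands $Y_i=\mathcal C_iI_i^0$ of all blocks together. They are independent. With probability tending to one, all their cell probabilities are $p_j\{1+o(1)\}$. Their covariance operators are then bounded and $\|Y_i\|^2\lesssim K$. For $A_{ii'}=\langle Y_i,Y_{i'}\rangle$ and distinct indices, this gives
$$EA_{12}^2\sim K^2\sum_jp_j^2\asymp K,\quad EA_{12}^4\lesssim K^3,\quad EA_{12}^2A_{13}^2\lesssim K^2,\quad|EA_{12}A_{23}A_{34}A_{41}|\lesssim K.$$

By de Jong (1987, Proposition 3.2), a standardized sum of degenerate pair terms in independent variables is asymptotically standard normal if the sums of these three types of fourth moments are negligible relative to its squared variance. For a fixed nonzero linear combination of the $k'^2G^0_{bb'}$, the three sums are $O(k^2K^3)$, $O(k^3K^2)$ and $O(k^4K)$. The squared variance has order $k^4K^2$, so the criterion applies.

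The $G^0_{bb'}$ are uncorrelated with asymptotically equal variances. After a common scaling, the $G_{bb'}$ therefore converge to independent standard normal variables. This limit is invariant under the sign changes, and in it $T(\sigma)\ne T(\mathbf 1)$ almost surely for $\sigma\ne\pm\mathbf 1$. The continuous mapping theorem completes the proof. ∎

*Proof of Theorem 5.* Since the divergences are bounded, we may assume that $k$ is large and $a_k\le1$. Put $e_{bb'}=G_{bb'}-\|p-q\|^2$. By (8) and Markov's inequality, with probability at least $1-\beta$,
$$\sum_{b<b'}e_{bb'}^2<\tfrac3{16}B^2\|p-q\|^4.$$

Suppose that $\sigma$ has between $B/4$ and $3B/4$ negative entries. Then $T(\mathbf 1)-T(\sigma)$ is twice a sum of at least $3B^2/16$ of the $G_{bb'}$. It is positive by the Cauchy–Schwarz inequality. By Hoeffding's inequality, the p-value is at most $2e^{-B/8}\le\alpha/|\mathcal J|$.

For the second claim, round the minimizing $k$ down to a power of two. Choose a power of two $J\le\sqrt k$ with $J\asymp k^{\kappa_1/(2s)}$, and apply (10). ∎

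## Appendix B. The smooth null hypothesis: proof of Theorem 3

If $4s+d\ge5$, the upper bound follows from Theorem 2. The lower bound follows from the proof of Theorem 1, whose null density is constant.

Assume now that $4s+m<4$, so that $s<3/4$. In both parts below, $k$ is large and
$$\delta\asymp k^{-3/(4s+m+2)},\qquad\delta^{2s}\asymp k^{-\kappa_2}. \tag{11}$$
Both $k\delta$ and $1/(k\delta^2)$ grow as positive powers of $k$.

### B.1 Upper bound

Take two blocks per sample. Choose $t$ to attain $\Psi_n(\kappa_2)$ within a factor two, and put $k=\lfloor Nt/2\rfloor$ and $e=a_k+\delta^s$. Then $e^2\lesssim\Psi_n(\kappa_2)$. All $O_P$ terms below are uniform over the class.

Partition $W$ into $K_1$ coarse cells of side $\delta_1\asymp\delta^s$. We have
$$\delta_1^{-m/2}/k\lesssim\delta^{-m/2}/k\asymp\delta^{2s}(k\delta^2)^{1/2}\lesssim\delta^{2s},\qquad\delta_1^{2s-2}/k\lesssim\delta^{2s}.$$
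The last bound is equivalent to $6s^2-8s+m+2\ge0$, which always holds. Also, $\delta_1\sqrt k$ grows as a positive power of $k$, so this partition is admissible. By (8), we can test $D_{K_1}=0$ against $D_{K_1}\ge Ce^2$ with errors as small as we wish.

Define the roughness
$$\mathcal R(h)=\delta_1^{-m}\iint_{W^2}\mathbf 1\{|\theta-\theta'|_\infty\le\delta_1\}\{h(\theta)-h(\theta')\}^2\,d\theta\,d\theta'.$$
It bounds the squared $L^2$ distance from $h$ to its coarse cell averages. Hence $D_\infty\lesssim D_{K_1}+\mathcal R(h_X)+\mathcal R(h_Y)$. It remains to distinguish, in one sample, a Lipschitz $h$ from one with $\mathcal R(h)\ge Ce^2$. We then reject if any of the three tests rejects.

*The statistic.* Partition $W_2$ into $K\asymp\delta^{-m}$ cubes $Q_j$ of side $\delta$. Label the second block by its last coordinate, as before. For $l\le m$, now let $R_{il}$ be one plus the number of values of $U_l$ in the *first* block that lie below $U_{il}$. Almost surely, $(R_{i1},\dots,R_{im})/i\in Q_j$ exactly when $\Theta_i$ lies in a box $B_{ij}$ of the form (5). Here $\tilde V_l=V_l$ comes from the first block and $V_d$ from the second.

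Put $\ell=\lceil(k\delta)^2\rceil$. Choose $H\asymp k/\ell$ disjoint runs of $2\ell$ consecutive indices in $(k/2,k]$. Let $\hat\pi_g$ and $\hat\pi'_g$ be the vectors of relative cell frequencies in the two halves of run $g$. Write $j\sim j'$ if $Q_j$ and $Q_{j'}$ are within distance $2\delta_1$ in the maximum norm. Define
$$\mathcal Q(x,y)=K(\delta/\delta_1)^m\sum_{j\sim j'}(x_j-x_{j'})(y_j-y_{j'}),\qquad S=\frac1H\sum_g\mathcal Q(\hat\pi_g,\hat\pi'_g).$$
Each cell has $O((\delta_1/\delta)^m)$ neighbors, so $0\le\mathcal Q(x,x)\lesssim\|x\|^2$.

*Its conditional mean.* Condition on the first block and on $V_d$. The frequency vectors are then independent, with means $\pi_g$ and $\pi'_g$. With probability tending to one, $\mathcal E$ holds, all $B_{ij}$ have sides in $[\delta/2,2\delta]$, and all their endpoints are within $\delta_1/2$ of those of $Q_j$. This follows from (4) with large $q$ and a union bound. We work on this event.

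Let $b_{gj}$ be the lower corner of $B_{ij}$ for the first index $i$ of run $g$, and put $y_{gj}=\delta^mh(b_{gj})$. A corner has coordinates
$$\theta_l+\frac{V_l(\lfloor i\theta_l\rfloor)-\theta_lV_d(i)}{V_d(i)}.$$
By (4), the numerator is $O(\sqrt k)$ in $L^q$. Within a run, both numerator and denominator have increments in $L^q$ of order at most $\sqrt\ell$ and $\ell$, respectively. The corners therefore move by only $O(\sqrt\ell/k)=O(\delta)$ in $L^q$ within a run.

By Lemma 6, the average of $|B_{ij}|/\delta^m$ over half a run is $1+O(k^{-1/2}+1/(k\delta))$ in $L^q$. This error is $O(\delta^s)$, because $\delta^{4s}\asymp\delta^{-m-2}k^{-3}\gtrsim(k\delta)^{-3}$. Assumption 1 now gives
$$\frac1H\sum_g\big(\|\pi_g-y_g\|^2+\|\pi'_g-y_g\|^2\big)=O_P(e^2).$$
With $\bar S=H^{-1}\sum_g\mathcal Q(y_g,y_g)$, the conditional mean of $S$ is thus $\bar S+O_P(e\bar S^{1/2}+e^2)$.

*Its conditional variance.* The frequency vectors have covariance operators of norm $O(1/\ell)$. The conditional variance of $S$ is therefore at most a constant times
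$$\frac1{H^2}\sum_g\Big\{\frac{\mathcal Q(\pi_g,\pi_g)+\mathcal Q(\pi_g',\pi_g')}\ell+\frac K{\ell^2}\Big\}\lesssim\frac{\bar S+O_P(e^2)}k+\frac K{k\ell}.$$
By (11), $K/(k\ell)\asymp\delta^{4s}$ and $1/k\lesssim e^2$. Hence
$$S=\bar S+O_P(e\bar S^{1/2}+e^2). \tag{12}$$

*Conclusion.* We have
$$\mathcal Q(y_g,y_g)\asymp\delta^{2m}\delta_1^{-m}\sum_{j\sim j'}\{h(b_{gj})-h(b_{gj'})\}^2.$$
For Lipschitz $h$ this gives $\bar S\lesssim\delta_1^2\lesssim e^2$.

For general $h$, the boxes of the first index of each run cover $W$ and have diameter $O(\delta)$. Two points within distance $\delta_1$ lie in boxes with $j\sim j'$. Thus $\mathcal R(h)\lesssim\bar S+\delta^{2s}$. By (12), rejecting when $S>Ce^2$ solves the remaining problem. ∎

### B.2 Lower bound

*Step 1: the copulas.* Write $\Psi=\Psi_n(\kappa_2)$. Let $t$ be the minimum of $u_0$ and the solution of $(nt)^{-\kappa_2}=\Psi/2$, and put $k=nt$. Then $k^{-\kappa_2}\asymp\Psi$, and $a(u)^2\ge\Psi/2$ for $u>t$.

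We describe cone densities in the variable $z=\log\theta$. Let $f$ be the square of a smooth function supported in $\log W_8$, with $f$ equal to a constant $c_1>0$ on $\log W_4$. Take $f$ small enough for the completion in A.3. The null copula $P_0$ has cone density $f$.

Let $\varphi_0$ be a smooth bump in the unit cube, and let $\varphi$ be its second derivative in the direction $\mathbf 1=(1,\dots,1)$. Choose $\asymp\delta^{-m}$ disjoint cubes of side $\delta$ in $\log W$, with lower corners $z_j$. For independent uniform signs $\sigma_j$, put
$$g_\sigma(z)=\sum_j\sigma_j\varphi\{(z-z_j)/\delta\},\qquad\varepsilon=c\delta^s.$$
The alternatives have cone density $f+\varepsilon g_\sigma\mathbf 1(u\le t')$, with $t'\ge t$ chosen below. They satisfy Assumption 1, and their divergence from $P_0$ is $D_\infty\gtrsim c^2\Psi$. The second sample always comes from $P_0$.

*Step 2: the margin.* For a small constant $\lambda>0$, divide $(0,2t]$ into $H=\lceil\lambda/(k\delta^2)\rceil$ equal intervals. Let $\vartheta_1,\dots,\vartheta_H$ be independent and uniform on $[-1,1]$. Let $w$ be continuous with $w(0)=0$, and linear on interval $r$ with increment $\delta\vartheta_r$. It returns linearly to zero on $[2t,4t]$ and vanishes afterwards. Then
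$$\sup_x\{|w(x)|+|xw'(x)|\}\lesssim H\delta=o(1),\qquad E\sup w^2\lesssim H\delta^2\lesssim\lambda/k.$$
In particular, $\chi(x)=xe^{w(x)}$ is increasing.

Under both hypotheses we observe $x=\chi^{-1}(U_d)$ in place of $U_d$. This changes one margin and leaves the copula intact. We take $t'=\chi(2t)$.

*Step 3: a simpler experiment.* We may replace $n$ by a Poisson sample size of mean $2n$, which exceeds $n$ with probability tending to one. For a point in the cone with $x\le4t$, put $y=(\log(U_l/x))_{l\le m}$. Under the alternative, the intensity of $(x,y)$ is
$$2n\,e^{w(x)}\{1+xw'(x)\}\,\big[f+\varepsilon\mathbf 1(x\le2t)g_\sigma\big](y-w(x)\mathbf 1).$$

For $x\le2t$, replace it by
$$2n\{1+xw'(x)\}\big[f(y)+\varepsilon g_\sigma(y-w(x)\mathbf 1)\big],$$
and drop the factor $e^w$ on arm $d$ as well. That arm does not depend on $\sigma$, since $\int g_\sigma=0$. For $x>2t$, use the intensity $2nP_0$. Under the null, make the same replacements with $\varepsilon=0$.

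These changes are small. The function $\sqrt f$ is Lipschitz, and $f$ is constant near the support of $g_\sigma$. On $[2t,4t]$ we have $|\chi'-1|\lesssim\sup|w|$. For $l\le m$, the perturbation changes the density of arm $l$ at a point $x'$ by
$$-\varepsilon\int g_\sigma(z)e^{-z_l}\mathbf 1(x'e^{-z_l}\le t')\,dz=O(\varepsilon\delta).$$
This holds because each bump integrates to zero and only $O(\delta^{1-m})$ bumps are cut. The change vanishes unless $x'\lesssim t$.

The squared Hellinger distance between the old and new intensities is therefore $O(k\sup w^2+k\delta^2)$. It bounds the squared total variation distance between the Poisson processes. The two mixtures thus change by $O(\sqrt\lambda)+o(1)$.

*Step 4: the second moment.* In the new experiment, let $\mathcal X$ be the set of observed values $x\le2t$. The pair $(\vartheta,\mathcal X)$ has the same law under both hypotheses, and its restrictions to the $H$ intervals are independent.

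Let $\tilde\vartheta$ be a conditionally independent copy of $\vartheta$ given $\mathcal X$, with associated function $\tilde w$. Let $\tilde\sigma$ be an independent copy of $\sigma$, and put
$$F(z)=\sum_{x\in\mathcal X}g_{\tilde\sigma}\big(z-\{\tilde w(x)-w(x)\}\mathbf 1\big).$$
The likelihood ratio $\Lambda$ is the average of $\prod\{1+\varepsilon g_\sigma(y-w(x)\mathbf 1)/c_1\}$ over $\sigma$ and over $\vartheta$ given $\mathcal X$. The product runs over the cone points with $x\le2t$. Using $\int g_\sigma=0$, and then averaging over $\sigma$ with Bessel's inequality, we get
$$E_0(\Lambda^2\mid\mathcal X)\le E\Big[\exp\Big(\frac{\varepsilon^2}{c_1}\int g_\sigma F\Big)\Bigm|\mathcal X\Big]\le E\Big[\exp\Big(C\varepsilon^4\delta^m\int F^2\Big)\Bigm|\mathcal X\Big].$$

For real $\omega$, define $\gamma(\omega)=\min(1,\omega^2)$ and
$$A(\omega)=\sum_{x\in\mathcal X}\exp\big[-\mathrm i\omega\{\tilde w(x)-w(x)\}/\delta\big].$$
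By Plancherel's theorem, $\int F^2=\int|\hat g_{\tilde\sigma}(\xi)|^2|A(\omega)|^2d\xi$, where $\omega=\delta\,\xi\cdot\mathbf 1$. Since $\varphi$ is a second derivative, $-\hat g_{\tilde\sigma}/\omega^2$ is the Fourier transform of the same sum built from $\varphi_0$. Hence $\int|\hat g_{\tilde\sigma}|^2\gamma^{-2}d\xi\lesssim1$. By Jensen's inequality, for every event $\mathcal A$ determined by $\mathcal X$,
$$E_0[\mathbf 1_{\mathcal A}(\Lambda-1)^2]\le\sup_{\omega\ne0}E\Big[\mathbf 1_{\mathcal A}\big\{\exp\big(C\varepsilon^4\delta^m\gamma(\omega)^2|A(\omega)|^2\big)-1\big\}\Big]. \tag{13}$$

*Step 5: cancellation in $A$.* Let $\mathcal A$ be the event that no interval contains more than $8k/H$ points. The mean counts are $(4+o(1))k/H$ and grow as a power of $k$, so $P(\mathcal A)\to1$. Write
$$A(\omega)=\sum_{r=1}^HY_r\prod_{r'<r}Z_{r'},\qquad Z_r=e^{-\mathrm i\omega(\tilde\vartheta_r-\vartheta_r)}.$$
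Here $Y_r$ is the sum over interval $r$, with phases measured from its left end. The pairs $(Y_r,Z_r)$ are independent. Set $Y_r=0$ if interval $r$ has more than $8k/H$ points. This leaves $A$ unchanged on $\mathcal A$ and gives $|Y_r|\le8k/H$.

Given $\vartheta_r$, the points in interval $r$ are within total variation distance $O\{(k/H)^{1/2}H\delta\}=O(\sqrt\lambda)$ of a homogeneous Poisson process. Hence the law of $(\vartheta_r,\tilde\vartheta_r)$ is within $O(\sqrt\lambda)$ of that of two independent uniform variables.

For independent uniform variables, $1-\operatorname{Re}Z_r\ge c_2\gamma(\omega)$ with probability at least $1/2$, for an absolute constant $c_2>0$. Also, $EZ_r\ge0$, since $\vartheta_r$ and $\tilde\vartheta_r$ are conditionally i.i.d. For small $\lambda$ we conclude that
$$0\le EZ_r\le1-c_2\gamma(\omega)/4.$$

The numbers $m_r=\sum_{j\ge r}EY_j\prod_{r\le r'<j}EZ_{r'}$ therefore satisfy $|m_r|\lesssim k/(H\gamma)$. We have $EA=m_1$, and the Doob martingale of $A$ has increments
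$$(Y_r+Z_rm_{r+1}-m_r)\prod_{r'<r}Z_{r'}=O\{k/(H\gamma)\}.$$
Azuma's inequality, applied to real and imaginary parts, gives $P(\gamma|A|>x)\le C\exp\{-Hx^2/(Ck^2)\}$ uniformly in $\omega$.

By (11),
$$\varepsilon^4\delta^mk^2/H\le c^4\delta^{4s+m+2}k^3/\lambda\lesssim c^4/\lambda.$$
When $c^4/\lambda$ is small, the right side of (13) is thus $O(c^4/\lambda)$. The total variation distance between the original Poisson mixtures is at most $C(\sqrt\lambda+c^2/\sqrt\lambda)+o(1)$. Choosing $\lambda$ small, then $c$ small, and then $k$ large makes it less than $(1-\alpha-\beta)/2$. Hence $\Delta_n^{\rm sm}\gtrsim\Psi_n(\kappa_2)$. ∎
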